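\documentclass[journal]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Second-Order Asymptotics of Sequential Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Tan determined the second-order terms of the two error exponents in sequential binary hypothesis testing, under a probabilistic constraint and under an expectation constraint on the sample size. We give short proofs of both results. Under the expectation constraint, the converse follows from a termwise comparison of two series built from the running maximum of the log-likelihood ratio. It replaces the Wald--Wolfowitz theorem, and no two-boundary expansions are needed. Under the probabilistic constraint, the ordinary central limit theorem suffices, and the third-moment assumption drops to a second-moment one. We also make explicit a restriction on the competing tests without which the second-order terms are infinite.
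\end{abstract}

\section{Introduction}
A {\em sequential test} observes independent samples from one of two distributions, $P_0$ or $P_1$, and chooses from the data both when to stop and which distribution to declare. With about $n$ samples, Wald's sequential probability ratio test (SPRT)~\cite{Wald} attains the error exponents $D(P_1\|P_0)$ and $D(P_0\|P_1)$ together. No test of fixed length does so.

Li and Tan~\cite{LiTan} asked how quickly these exponents can be approached. If the sample size may exceed $n$ with probability at most $\eps$, the logarithms of the optimal error probabilities have a correction of order $\sqrt n$. If the sample size has mean at most $n$, the correction is a constant, determined by the overshoot of the log-likelihood ratio over a high level.

The proof of the first result in~\cite{LiTan} uses Rogozin's Berry--Esseen theorem for maxima of partial sums~\cite{Rogozin}. The proof of the second uses expansions of the mean sample size and error probabilities of the two-boundary SPRT~\cite{Woodroofe}, and an optimality lemma attributed to the Wald--Wolfowitz theorem~\cite{WaldWolf}. Most of the difficulty lies in these quoted results.

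\subsection{Main Contributions}
We prove both theorems without those results. Our inputs are the central limit theorem, Wald's identity, the strong Markov property, and the existence of the limiting overshoot distribution. The last of these is needed even to state the second theorem.

The main step is Lemma~\ref{lem:key}, a non-asymptotic converse for arbitrary tests. Let $M_k$ be the running maximum of the log-likelihood ratio and let $w_k=e^{b-M_k}$. For every stopping time $T$,
\begin{equation*}
\sum_{k\ge0}\min\{1,w_k\}\le T+\sum_{k\ge T}w_k,
\end{equation*}
with equality when $T$ is the first passage time over $b$. In expectation, the last sum is at most a constant multiple of the likelihood ratio $dP_1/dP_0$ at time $T$, again with equality at the first passage time. A change of measure turns this likelihood ratio into an error probability. The argument uses no Bayes problem, value function or dynamic programming, and it treats each error probability separately.

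The statements in~\cite{LiTan} need three corrections, which are listed in Remark~\ref{rem:corr}. We prove the corrected statements for every weight, with no additional assumption on $P_0$ and $P_1$.

\subsection{Related Works}
In information theory, the $\sqrt n$ term for tests of fixed length is due to Strassen~\cite{Strassen}. Our converse under the probabilistic constraint is the usual fixed-length argument, applied to the event that the test has stopped by time $n$. Pan, Li and Tan~\cite{Pan} extended the probabilistic result of~\cite{LiTan} to composite hypotheses.

In statistics, the closest work is that of Lorden~\cite{Lorden}; see~\cite{Bartroff} for a survey. He showed, through an auxiliary Bayes problem, that combinations of one-sided SPRTs minimize expected sample sizes to within $o(1)$ under constraints on the errors. The reduction to one-sided tests is present there, and the exact optimality of the one-sided SPRT is classical. Liu and Song~\cite{LiuSong} recently developed a Bayesian route to second-order optimality in multiple testing.

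The device behind Lemma~\ref{lem:key} comes from optimal stopping. Writing a payoff as an expected sum over a running extremum, and then comparing term by term, is the idea of Weber's proof of the Gittins index theorem~\cite{Weber} and of the representation method of Bank, El Karoui and F\"ollmer~\cite{BankElKaroui,BankFollmer}. Related treatments of threshold rules for random walks appear in~\cite{DLT,ChristensenIrle}. Our contribution is to apply this device to the likelihood ratio, where the representation is explicit, and to obtain from it a converse for tests with two possible decisions.

\section{Problem Setup}
Let $P_0$ and $P_1$ be probability measures for which
\begin{equation*}
D_0=D(P_0\|P_1)\quad\text{and}\quad D_1=D(P_1\|P_0)
\end{equation*}
are positive and finite. In particular, they have the same null sets. Under $H_i$ the observations $X_1,X_2,\ldots$ are i.i.d.\ with law $P_i$, and we write $P_i$ and $\E_i$ for probability and expectation. Put
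\begin{equation*}
Y_k=\log\frac{dP_0}{dP_1}(X_k),\qquad S_k=\sum_{j=1}^kY_j,\qquad S_0=0,
\end{equation*}
and $V_i=\mathrm{Var}_{P_i}(Y_1)$. Since $\E_0[e^{-Y_1}]=1$ and $\E_0[Y_1]=D_0>0$, the variable $Y_1$ is not almost surely constant. Hence $V_0,V_1>0$.

Let $\mathcal F_k$ be generated by $X_1,\ldots,X_k$ and an independent random seed whose law is the same under both hypotheses. A {\em sequential hypothesis test} (SHT) is a pair $(\delta,T)$, where $T\ge1$ is a stopping time and $\delta\in\{0,1\}$ is $\mathcal F_T$-measurable. Its error probabilities are
\begin{equation*}
P_{1|0}=P_0(\delta=1)\quad\text{and}\quad P_{0|1}=P_1(\delta=0).
\end{equation*}
The SPRT with parameters $\alpha,\beta>0$ stops when $S_k$ first leaves $[-\alpha,\beta]$. It declares $\delta=0$ if $S_T>\beta$ and $\delta=1$ otherwise. By the law of large numbers it stops almost surely. Our upper bounds use only SPRTs, so both theorems hold with or without the random seed.

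Write $\chi_E$ for the indicator of $E$. Splitting according to the value of $T$ gives the likelihood ratio identity
\begin{equation}\label{eq:com}
P_1(E)=\E_0\big[e^{-S_T}\chi_E\big]
\end{equation}
for $E\in\mathcal F_T$ with $E\subseteq\{T<\infty\}$. Exchanging the hypotheses replaces $S_k$ by $-S_k$ and $\delta$ by $1-\delta$. The words ``by symmetry'' refer to this exchange.

Fix a sequence $t_n\to0$ such that $t_n\ge e^{-cn}$ for some $c<\min\{D_0,D_1\}$ and all large $n$. Let $\mathcal C_n$ be the set of SHTs with
\begin{equation*}
\max\{P_{1|0},P_{0|1}\}\le t_n.
\end{equation*}
The results will not depend on the choice of $t_n$ within the stated ranges.

\begin{definition}
For $\lambda\in[0,1]$ and an SHT $(\delta,T)$, let
\begin{align*}
f_n(\lambda|\delta,T)&=\lambda\big(\log P_{1|0}+nD_1\big)\\
&\quad+(1-\lambda)\big(\log P_{0|1}+nD_0\big).
\end{align*}
For $\eps\in(0,1)$, let $G_n(\lambda,\eps)$ be the supremum of $-f_n(\lambda|\delta,T)/\sqrt n$ over the SHTs in $\mathcal C_n$ that satisfy the {\em probabilistic constraint} $\max_iP_i(T>n)\le\eps$.
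\end{definition}

\begin{definition}
Let $F_n(\lambda)$ be the infimum of $f_n(\lambda|\delta,T)$ over the SHTs in $\mathcal C_n$ that satisfy the {\em expectation constraint} $\max_i\E_i[T]\le n$.
\end{definition}

The standard Gaussian distribution function is denoted by $\Phi$.

\section{Main Results}
We begin with the probabilistic constraint.

\begin{thm}\label{thm:prob}
Suppose that $\max_i\E_i[Y_1^2]<\infty$. For all $\lambda\in[0,1]$ and $\eps\in(0,1)$,
\begin{equation*}
\lim_{n\to\infty}G_n(\lambda,\eps)=\big(\lambda\sqrt{V_1}+(1-\lambda)\sqrt{V_0}\big)\Phi^{-1}(\eps).
\end{equation*}
\end{thm}

The second result involves overshoots. For $b\ge0$, let
\begin{equation*}
\tau_b=\inf\{k\ge1:S_k>b\},\qquad R_b=S_{\tau_b}-b.
\end{equation*}
Call $Y_1$ {\em non-arithmetic} if it is not concentrated on $d\mathbb Z$ for any $d>0$. This property is the same under $P_0$ and $P_1$. We use the following form of the renewal theorem~\cite[Theorem~2.3]{Woodroofe}: {\em if a random walk has i.i.d.\ non-arithmetic steps with finite positive mean, then its overshoot over $b$ converges in distribution as $b\to\infty$.} Let $R$ be the limit for $(S_k)$ under $P_0$, and $\tilde R$ the limit for $(-S_k)$ under $P_1$. As in~\cite{LiTan}, set
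\begin{alignat*}{2}
A&=\E[R],&\qquad B&=\log\E[e^{-R}],\\
\tilde A&=\E[\tilde R],&\qquad \tilde B&=\log\E[e^{-\tilde R}].
\end{alignat*}

\begin{thm}\label{thm:exp}
Suppose that $\max_i\E_i[Y_1^2]<\infty$, that $Y_1$ is non-arithmetic, and that $nt_n\to0$. For all $\lambda\in[0,1]$,
\begin{equation*}
\lim_{n\to\infty}F_n(\lambda)=\lambda(\tilde A+\tilde B)+(1-\lambda)(A+B).
\end{equation*}
\end{thm}

For $0<\lambda<1$, the condition $nt_n\to0$ can be omitted; see Remark~\ref{rem:interior}.

\begin{remark}\label{rem:corr}
These are Theorems~1 and~2 of~\cite{LiTan}, with the following corrections to the arXiv text.
\begin{enumerate}
\item The definitions there do not bound the error probabilities. Some bound is necessary (Example~\ref{ex:const}). The proof of Theorem~1 in~\cite{LiTan} passes to the class with $t_n=e^{-n\min\{D_0,D_1\}/2}$, and both of our theorems cover that choice.
\item There, $F_n$ is defined by a supremum, which tends to infinity because it includes tests based on one observation. The proof in~\cite{LiTan} treats it as an infimum, as we do.
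\item The formula in Theorem~1 of~\cite{LiTan} has $V_0$ and $V_1$ interchanged. The bounds on the individual errors in its proof agree with our formula.
\end{enumerate}
\end{remark}

\subsection{Examples}
Two examples explain the role of $t_n$. Neither is used in the proofs.

\begin{example}[Constant decisions]\label{ex:const}
The test $T=1$, $\delta=0$ meets both constraints on the sample size and has $P_{1|0}=0$. Thus $f_n=-\infty$ for $\lambda>0$. The opposite decision gives $f_n=-\infty$ for $\lambda<1$. Without the restriction to $\mathcal C_n$, neither theorem holds.

The same test contradicts the optimality lemma in~\cite[Section~V-A]{LiTan}, according to which a test that is on average no slower than an SPRT has {\em each} error probability at least as large. The Wald--Wolfowitz theorem only prevents a faster test from improving on both errors at once.
\end{example}

\begin{example}[Errors of order $1/n$]
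Let $P_0,P_1$ be as in Theorem~\ref{thm:exp}, and let $t_n=a/n$ with $a>0$. With probability $a/(2n)$, declare $H_1$ at time $1$. Otherwise run the SPRT with $\alpha=nD_1-\tilde A-1$ and $\beta=nD_0-A+aD_0/3$. By~\eqref{eq:sprt} below and Lemma~\ref{lem:passage},
\begin{equation*}
\E_0[T]\le\Big(1-\frac a{2n}\Big)\Big(n+\frac a3\Big)+o(1)=n-\frac a6+o(1).
\end{equation*}
They also show that, for large $n$, the test lies in $\mathcal C_n$ and has $\E_1[T]\le n$, and that
\begin{equation*}
\log P_{0|1}+nD_0\le A+B-aD_0/3+o(1).
\end{equation*}
So at $\lambda=0$, the condition $t_n=o(1/n)$ cannot be relaxed to $t_n=O(1/n)$.
\end{example}

\section{Proof of Theorem~\ref{thm:prob}}
For $u\in(0,1)$, define
\begin{align*}
\alpha_n(u)&=nD_1+\sqrt{nV_1}\,\Phi^{-1}(u),\\
\beta_n(u)&=nD_0+\sqrt{nV_0}\,\Phi^{-1}(u).
\end{align*}
By the central limit theorem, $P_0(S_n\le\beta_n(u))\to u$ and $P_1(-S_n\le\alpha_n(u))\to u$.

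\subsection{Upper Bound on the Error Probabilities}
Fix $u<\eps$ and take the SPRT with parameters $(\alpha_n(u),\beta_n(u))$. If it has not stopped by time $n$, then $-\alpha_n(u)\le S_n\le\beta_n(u)$. Hence it meets the probabilistic constraint for large $n$. By~\eqref{eq:com} and symmetry,
\begin{equation*}
P_{0|1}\le e^{-\beta_n(u)}\quad\text{and}\quad P_{1|0}\le e^{-\alpha_n(u)}.
\end{equation*}
The test therefore lies in $\mathcal C_n$ for large $n$, and
\begin{equation*}
G_n(\lambda,\eps)\ge\big(\lambda\sqrt{V_1}+(1-\lambda)\sqrt{V_0}\big)\Phi^{-1}(u).
\end{equation*}

\subsection{Lower Bound on the Error Probabilities}
Fix $u>\eps$, and let $(\delta,T)\in\mathcal C_n$ meet the probabilistic constraint. The event
\begin{equation*}
E=\{\delta=0,\ T\le n,\ S_n\le\beta_n(u)\}
\end{equation*}
belongs to $\mathcal F_n$. Applying~\eqref{eq:com} at the fixed time $n$ gives
\begin{align*}
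e^{\beta_n(u)}P_{0|1}&\ge e^{\beta_n(u)}P_1(E)\ge P_0(E)\\
&\ge P_0(S_n\le\beta_n(u))-\eps-t_n.
\end{align*}
The last expression does not depend on the test and tends to $u-\eps>0$. Thus $\log P_{0|1}\ge-\beta_n(u)-O(1)$, and by symmetry $\log P_{1|0}\ge-\alpha_n(u)-O(1)$. Consequently
\begin{equation*}
G_n(\lambda,\eps)\le\big(\lambda\sqrt{V_1}+(1-\lambda)\sqrt{V_0}\big)\Phi^{-1}(u)+o(1).
\end{equation*}
Letting $n\to\infty$ and then $u\to\eps$ in the two bounds proves the theorem.\hfill$\square$

\section{Proof of Theorem~\ref{thm:exp}}

\subsection{Auxiliary Tools}
Let $\rho=\E_0[e^{-Y_1/2}]$. Since $\E_0[e^{-Y_1}]=1$ and $Y_1$ is not constant, Jensen's inequality gives $\rho<1$. From $\min\{1,x\}\le\sqrt x$ we obtain
\begin{equation}\label{eq:geo}
P_0(S_k\le b)\le\E_0\big[\min\{1,e^{b-S_k}\}\big]\le e^{b/2}\rho^k.
\end{equation}
In particular, $\E_0[\tau_b]\le\sum_{k\ge0}P_0(S_k\le b)<\infty$. Define
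\begin{equation*}
M_k=\max_{0\le j\le k}S_j,\qquad K=\sum_{k\ge0}\E_0\big[e^{-M_k}\big].
\end{equation*}
As $M_k\ge\max\{0,S_k\}$, taking $b=0$ in~\eqref{eq:geo} shows that $1\le K\le1/(1-\rho)$. The value of $K$ will not matter.\footnote{By Spitzer's identity, $1/K$ is the $L$-number of Lorden~\cite{Lorden}.}

The first lemma compares any test with the first passage time $\tau_b$. It needs neither second moments nor the non-arithmetic assumption.

\begin{lemma}\label{lem:key}
For every SHT with $\E_0[T]<\infty$, every $b\ge0$ and every integer $m\ge0$,
\begin{align}
Ke^bP_{0|1}&\ge K\E_0\big[e^{-R_b}\big]+\E_0[\tau_b]-\E_0[T]\notag\\
&\quad-mP_{1|0}-\frac{e^{b/2}\rho^m}{1-\rho}.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
Put $w_k=e^{b-M_k}$, and let $\sigma$ be a stopping time that is finite $P_0$-almost surely. For $j\ge0$,
\begin{equation*}
M_{\sigma+j}\ge S_\sigma+\max_{0\le i\le j}(S_{\sigma+i}-S_\sigma),
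\end{equation*}
with equality if $S_\sigma=M_\sigma$. The maximum on the right is independent of $\mathcal F_\sigma$ and has the law of $M_j$. Hence
\begin{equation}\label{eq:rep}
\E_0\bigg[\sum_{k\ge\sigma}w_k\,\bigg|\,\mathcal F_\sigma\bigg]\le Ke^{b-S_\sigma},
\end{equation}
with equality for $\sigma=\tau_b$.

Let $Z=\sum_{k\ge0}\min\{1,w_k\}$. Since $w_k\ge1$ exactly when $k<\tau_b$,
\begin{equation}\label{eq:path}
\tau_b+\sum_{k\ge\tau_b}w_k=Z\le T+\sum_{k\ge T}w_k.
\end{equation}
The equality in~\eqref{eq:path} and the equality case of~\eqref{eq:rep} give
\begin{equation}\label{eq:Z}
\E_0[Z]=\E_0[\tau_b]+K\E_0\big[e^{-R_b}\big].
\end{equation}
On the event $\{\delta=0\}\in\mathcal F_T$ we use the inequality in~\eqref{eq:path}, then~\eqref{eq:rep} with $\sigma=T$, then~\eqref{eq:com}:
\begin{align}
\E_0[Z\chi_{\{\delta=0\}}]&\le\E_0[T]+Ke^b\,\E_0\big[e^{-S_T}\chi_{\{\delta=0\}}\big]\notag\\
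&\le\E_0[T]+Ke^bP_{0|1}.\label{eq:Z0}
\end{align}
On $\{\delta=1\}$ we bound each of the first $m$ terms of $Z$ by $1$. For the remaining terms we use $M_k\ge S_k$ and~\eqref{eq:geo}:
\begin{equation}\label{eq:Z1}
\E_0[Z\chi_{\{\delta=1\}}]\le mP_{1|0}+\frac{e^{b/2}\rho^m}{1-\rho}.
\end{equation}
Adding~\eqref{eq:Z0} and~\eqref{eq:Z1} and comparing with~\eqref{eq:Z} proves~\eqref{eq:key}.
\end{proof}

The second lemma is standard (see~\cite[Chapter~3]{Gut}). We include its proof.

\begin{lemma}\label{lem:passage}
Under the assumptions of Theorem~\ref{thm:exp}, $A$ is finite and, as $b\to\infty$,
\begin{equation*}
\E_0\big[e^{-R_b}\big]\to e^B,\qquad\E_0[\tau_b]=\frac{b+A}{D_0}+o(1).
\end{equation*}
\end{lemma}

\begin{proof}
The first limit holds because $e^{-x}$ is bounded and continuous on $[0,\infty)$. Wald's identity gives $D_0\E_0[\tau_b]=b+\E_0[R_b]$, so it remains to show that $\E_0[R_b]\to A<\infty$.

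Let $C=\sum_{k\ge0}P_0(S_k\le1)$, which is finite by~\eqref{eq:geo}. Restarting the walk at its first visit to an interval of length $1$ shows that the expected number of visits to that interval is at most $C$. For an interval of length $\ell$ it is therefore at most $C(\ell+1)$. If $R_b>r\ge0$, then $b+r-Y_{k+1}<S_k\le b$ for $k=\tau_b-1$. Sum over all $k\ge0$ and use the independence of $Y_{k+1}$ and $S_k$ to get
\begin{equation*}
P_0(R_b>r)\le C\,\E_0\big[\max\{Y_1-r+1,0\}\big].
\end{equation*}
The right side is free of $b$, and its integral over $r\ge0$ is at most $C\,\E_0[(Y_1+1)^2]/2<\infty$. Dominated convergence in $\E_0[R_b]=\int_0^\infty P_0(R_b>r)\,dr$ finishes the proof.
\end{proof}

\subsection{Upper Bound on the Error Probabilities}
An SPRT with parameters $(\alpha,\beta)$ has $T\le\tau_\beta$, with equality on $\{\delta=0\}$. Together with~\eqref{eq:com}, this gives
\begin{equation}\label{eq:sprt}
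\E_0[T]\le\E_0[\tau_\beta],\qquad P_{0|1}\le e^{-\beta}\E_0\big[e^{-R_\beta}\big].
\end{equation}
Fix $\eta>0$ and take $\alpha=nD_1-\tilde A-\eta$ and $\beta=nD_0-A-\eta$. By Lemma~\ref{lem:passage},
\begin{align*}
\E_0[T]&\le n-\eta/D_0+o(1),\\
\log P_{0|1}+nD_0&\le A+B+\eta+o(1).
\end{align*}
By symmetry, the corresponding bounds hold for $\E_1[T]$ and $P_{1|0}$. For large $n$ the test thus meets the expectation constraint and lies in $\mathcal C_n$. Since $\eta$ is arbitrary,
\begin{equation*}
\limsup_{n\to\infty}F_n(\lambda)\le\lambda(\tilde A+\tilde B)+(1-\lambda)(A+B).
\end{equation*}

\subsection{Lower Bound on the Error Probabilities}
Choose a positive integer $\kappa$ with $e^{D_0/2}\rho^\kappa<1$. Let $(\delta,T)\in\mathcal C_n$ meet the expectation constraint, and apply Lemma~\ref{lem:key} with
\begin{equation*}
b=nD_0-A,\qquad m=\kappa n.
\end{equation*}
By Lemma~\ref{lem:passage}, $\E_0[\tau_b]-\E_0[T]\ge\E_0[\tau_b]-n\to0$ and $\E_0[e^{-R_b}]\to e^B$. Moreover, $mP_{1|0}\le\kappa nt_n\to0$ and $e^{b/2}\rho^m\to0$. Dividing~\eqref{eq:key} by $K$ yields $e^bP_{0|1}\ge e^B-o(1)$, uniformly over the tests considered. That is,
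\begin{equation*}
\log P_{0|1}+nD_0\ge A+B-o(1).
\end{equation*}
By symmetry, $\log P_{1|0}+nD_1\ge\tilde A+\tilde B-o(1)$. Therefore
\begin{equation*}
\liminf_{n\to\infty}F_n(\lambda)\ge\lambda(\tilde A+\tilde B)+(1-\lambda)(A+B),
\end{equation*}
and the theorem is proved.\hfill$\square$

\begin{remark}\label{rem:interior}
Suppose that $0<\lambda<1$ and only that $t_n\to0$. The upper bound is unchanged. For the lower bound, fix $\theta\in(0,1)$ and use Lemma~\ref{lem:key} with $b=(1+\theta)nD_0$ and $m=2\kappa n$. Since $\E_0[\tau_b]\ge b/D_0$, we get $Ke^bP_{0|1}\ge\theta n-o(n)$. Hence $\log P_{0|1}+nD_0\ge-\theta nD_0$ for large $n$. A test with $P_{1|0}>n^{-2}$ then has
\begin{equation*}
f_n(\lambda|\delta,T)\ge\lambda(nD_1-2\log n)-(1-\lambda)\theta nD_0,
\end{equation*}
which tends to infinity if $\theta$ is small enough. By symmetry the same holds for tests with $P_{0|1}>n^{-2}$. All remaining tests are covered by the case $t_n=n^{-2}$.
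\end{remark}

\section{Conclusion and Future Work}
Both second-order terms of~\cite{LiTan} can be derived by looking at one hypothesis and one boundary at a time. The probabilistic constraint reduces to the central limit theorem at time $n$. The expectation constraint reduces to the pathwise comparison~\eqref{eq:path} and the limit law of the overshoot.

Lemma~\ref{lem:key} also holds for arithmetic log-likelihood ratios, so it offers a starting point for that case, which~\cite{LiTan} left open. It would also be of interest to find an analogue of~\eqref{eq:rep} for Markov observations or for more than two hypotheses.

\begin{thebibliography}{99}
\bibitem{Wald} A.~Wald, {\em Sequential Analysis}. New York: Wiley, 1947.

\bibitem{LiTan} Y.~Li and V.~Y.~F.~Tan, ``Second-order asymptotics of sequential hypothesis testing,'' {\em IEEE Trans. Inf. Theory}, vol.~66, no.~11, 2020; arXiv:2001.04598.

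\bibitem{Rogozin} B.~A.~Rogozin, ``Speed of convergence of the distribution of the maximum of sums of independent random variables to a limit distribution,'' {\em Theory Probab. Appl.}, vol.~11, 1966.

\bibitem{Woodroofe} M.~Woodroofe, {\em Nonlinear Renewal Theory in Sequential Analysis}. Philadelphia: SIAM, 1982.

\bibitem{WaldWolf} A.~Wald and J.~Wolfowitz, ``Optimum character of the sequential probability ratio test,'' {\em Ann. Math. Statist.}, vol.~19, pp.~326--339, 1948.

\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in {\em Trans. Third Prague Conf. Inf. Theory}, 1962, pp.~689--723.

\bibitem{Pan} J.~Pan, Y.~Li, and V.~Y.~F.~Tan, ``Asymptotics of sequential composite hypothesis testing under probabilistic constraints,'' arXiv:2106.00896, 2021.

\bibitem{Lorden} G.~Lorden, ``Nearly-optimal sequential tests for finitely many parameter values,'' {\em Ann. Statist.}, vol.~5, no.~1, pp.~1--21, 1977.

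\bibitem{Bartroff} J.~Bartroff and A.~G.~Tartakovsky, ``Beyond boundaries: Gary Lorden's groundbreaking contributions to sequential analysis,'' arXiv:2403.18782, 2024.

\bibitem{LiuSong} J.~Liu and Y.~Song, ``Sequential multiple testing: A second-order asymptotic analysis,'' arXiv:2603.04685, 2026.

\bibitem{Weber} R.~Weber, ``On the Gittins index for multiarmed bandits,'' {\em Ann. Appl. Probab.}, vol.~2, pp.~1024--1033, 1992.

\bibitem{BankElKaroui} P.~Bank and N.~El Karoui, ``A stochastic representation theorem with applications to optimization and obstacle problems,'' {\em Ann. Probab.}, vol.~32, pp.~1030--1067, 2004.

\bibitem{BankFollmer} P.~Bank and H.~F\"ollmer, ``American options, multi-armed bandits, and optimal consumption plans: A unifying view,'' in {\em Lecture Notes in Math.}, vol.~1814. Springer, 2003, pp.~1--42.

\bibitem{DLT} D.~A.~Darling, T.~Liggett, and H.~M.~Taylor, ``Optimal stopping for partial sums,'' {\em Ann. Math. Statist.}, vol.~43, pp.~1363--1368, 1972.

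\bibitem{ChristensenIrle} S.~Christensen and A.~Irle, ``A general method for finding the optimal threshold in discrete time,'' arXiv:1710.08250, 2017.

\bibitem{Gut} A.~Gut, {\em Stopped Random Walks: Limit Theorems and Applications}, 2nd~ed. New York: Springer, 2009.
\end{thebibliography}
\end{document}
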